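\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\OFF}{\mathrm{OFF}}

\begin{document}

\title[A short proof for degenerate 1D walks]{A short proof of the invariance principle for one-dimensional random walks in degenerate dynamical environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the random walk on $\Z$ among bounded, space-time ergodic conductances that may vanish for long periods. Biskup and Pan proved a quenched invariance principle when the time $T$ needed to accumulate unit conductance on an edge has $3+\eps$ moments. We give a short, self-contained proof that needs only $\E T<\infty$, and this exponent cannot be lowered. The proof rests on the monotonicity of the parabolic coordinate in space. It uses neither a dual random walk nor regularity theory.
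\end{abstract}

\maketitle

\section{Definitions and main results}

The subject of this note is a particle on $\Z$ that crosses each edge, in either direction, at a rate that changes with time. An \emph{environment} is a family $a$ of conductances
\[
a_t(x,x+1)=a_t(x+1,x)\in[0,1],\qquad t\in\R,\ x\in\Z,
\]
that are Borel measurable in $t$. The walk $X$ is the Markov chain with time-dependent generator
\begin{equation}
L_tf(x):=\sum_{z=\pm1}a_t(x,x+z)\bigl[f(x+z)-f(x)\bigr].
\end{equation}
The rates are bounded, so the chain exists in every environment. We write $P^0_a$ for its law when $X_0=0$.

The environment is drawn from a probability space $(\Omega,\mathcal F,\PP)$, with expectation $\E$. The shifts act by $(\tau_{t,x}a)_s(y,y+1):=a_{t+s}(x+y,x+y+1)$.

\begin{assumption}\label{ass}
The map $(t,a)\mapsto\tau_{t,x}a$ is measurable for each $x$, and $\PP$ is invariant and ergodic under $\{\tau_{t,x}\colon t\in\R,\,x\in\Z\}$.
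\end{assumption}

Joint measurability is the usual convention \cite{ACDS,Bi}. It is tacit in \cite{BP}, where it is already needed to make time integrals of the conductances random variables.

\begin{definition}
A Quenched Invariance Principle holds if there is a constant $\sigma^2\in(0,\infty)$ with the following property. For $\PP$-a.e.\ $a$ and every $t_0>0$, the process $t\mapsto n^{-1/2}X_{nt}$ converges under $P^0_a$, in law on $D[0,t_0]$, to a centered Brownian motion with variance $\sigma^2t$.
\end{definition}

For positive and possibly unbounded conductances, such a result was obtained by Deuschel and Slowik \cite{DS}. Biskup \cite{Bi} reduced their hypotheses to integrability of the conductances and their inverses. When edges may be shut, the role of the inverse conductance passes to
\begin{equation}
T:=\inf\Bigl\{t\ge0\colon\int_0^ta_s(0,1)\dd s\ge1\Bigr\},
\end{equation}
which Biskup and Rodriguez \cite{BR} used in dimensions $d\ge2$. The main theorem of Biskup and Pan \cite{BP} gives a Quenched Invariance Principle in the present setting provided $\E(T^{3+\eps})<\infty$ for some $\eps>0$. We prove it in the following stronger form.

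\begin{theorem}\label{main}
Let the conductances take values in $[0,1]$ and obey Assumption~\ref{ass}. If $\E T<\infty$, then a Quenched Invariance Principle holds.
\end{theorem}

No lower moment of $T$ suffices in general. In a static environment $T=1/a(0,1)$, and the walk is then subdiffusive whenever $\E T=\infty$; see \cite[Section~2]{Bi}.

The motivating example in \cite{BP} is \emph{dynamical percolation}. Here the conductances of distinct edges are independent copies of a stationary c\`adl\`ag process that alternates between $0$ and $1$. Cut the history of one edge into cycles indexed by $i\in\Z$, with cycle $0$ covering time $0$. Cycle $i$ consists of a closed period of length $T_i^\OFF$ followed by an open period of length $T_i^\ON$, and we set $\ell_i:=T_i^\OFF+T_i^\ON$. The sequence of these pairs is stationary under the Palm law $\widetilde\PP$. Non-negative functions $F$ of the sequence obey
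\begin{equation}\label{palm}
\E F=\widetilde\E(\ell_0F)/\widetilde\E\ell_0.
\end{equation}

\begin{theorem}\label{perc}
The walk on dynamical percolation obeys a Quenched Invariance Principle if, for some $p>2$ and $q>p/(p-2)$, both $\widetilde\E(\ell_0^{\,p})$ and $\widetilde\E((T_0^\ON)^{-q})$ are finite.
\end{theorem}

The corresponding result in \cite{BP} requires $p>4$ and $q>4(p-1)/(p-4)$. We do not claim that Theorem~\ref{perc} is sharp, and we do not treat unbounded conductances.

\section{Main steps and technical claims}\label{sec2}

In this section we reduce Theorem~\ref{main} to three claims, which are proved in Section~\ref{sec3}. The hypotheses of Theorem~\ref{main} are in force throughout both sections.

\subsection{Overall picture}
Like the earlier proofs, ours finds a \emph{parabolic coordinate} $\psi$ that makes $\psi(t,X_t)$ a martingale, and then shows that $\psi(t,x)$ is close to $x$ on diffusive scales. The formula for $\psi$, the equation for its gradient and the deduction of the theorem in Section~\ref{sec2.3} come from \cite{Bi}.

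In \cite{Bi,BP} both tasks go through a dual random walk. One constructs that walk and an invariant measure for the environment seen from it, and proves a quenched central limit theorem for it. This controls $\psi(t,0)$, and a ``good grid'' argument extends the control to space-time boxes. We replace all of this by two uses of monotonicity in space.

First, the gradients of the approximate coordinates are non-negative. They therefore obey a one-sided differential inequality in time, and testing it against one explicit function gives uniform integrability. The idea of using the equation to pass from instantaneous to time-averaged conductances is due to Mourrat and Otto \cite{MO} and is also used in \cite{BR,BP}. The one-sided inequality and the choice of test function are what bring the moment condition down to $\E T<\infty$.

Second, the ergodic theorem for the flux controls spatial averages of $\psi(t,\cdot)$. Averaged sublinearity of parabolic correctors is familiar; see Andres, Chiarini, Deuschel and Slowik \cite{ACDS} and Bella, Chiarini and Fehrman \cite{BCF}. In \cite{ACDS} it is turned into a pointwise bound by Moser iteration. Here no such step is needed, because a monotone function lies between its averages to the left and to the right.

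\subsection{Statements to be proved}
For a function $f$ on $\Omega$ we write $f(t,x):=f\circ\tau_{t,x}$. For functions of $(t,x)$ we set
\[
\nabla f(t,x):=f(t,x+1)-f(t,x),\qquad \nabla^-f(t,x):=f(t,x)-f(t,x-1),
\]
and $\Delta:=\nabla\nabla^-$. These operators act on functions on $\Omega$ by evaluation at $(0,0)$. With $b:=a_0(0,1)$ we have $b(t,x)=a_t(x,x+1)$ and $L_tf=\nabla^-(b\nabla f)$.

The first claim supplies the gradient of $\psi$.

\begin{proposition}\label{exist}
There is a measurable $\varphi\ge0$ on $\Omega$ with $\E\varphi=1$ and $0<\E(b\varphi^2)\le1$ such that, for each $t\in\R$, the flux $J:=b\varphi$ obeys
\begin{equation}\label{eqphi}
\varphi(t,0)-\varphi=-\int_0^t\Delta J(s,0)\dd s\qquad\PP\text{-a.s.}
\end{equation}
\end{proposition}

Define $\psi$ by $\psi(0,0):=0$, $\nabla\psi(0,x):=\varphi(0,x)$ and
\begin{equation}\label{defpsi}
\psi(t,x):=\psi(0,x)-\int_0^t\nabla^-J(s,x)\dd s.
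\end{equation}
As $J$ is integrable, $\psi$ is a.s.\ well defined and locally absolutely continuous in $t$. By \eqref{eqphi} and Fubini's theorem, for a.e.\ environment, all $x$ and a.e.\ $t$,
\begin{equation}\label{harm}
\nabla\psi(t,x)=\varphi(t,x)\qquad\text{and hence}\qquad\partial_t\psi(t,x)+L_t\psi(t,x)=0.
\end{equation}
By continuity in $t$, the map $x\mapsto\psi(t,x)$ is non-decreasing for \emph{every} $t$.

\begin{proposition}\label{sublin}
$\PP$-a.s., as $N\to\infty$,
\[
D_N:=\max_{|x|\le N}\ \sup_{0\le t\le N^2}|\psi(t,x)-x|=o(N).
\]
\end{proposition}

The third claim is standard (cf.\ \cite[Lemma~4.8]{BR}), but we include its proof.

\begin{lemma}\label{particle}
Let $f\in L^1(\PP)$. For $\PP$-a.e.\ $a$ we have $t^{-1}\int_0^tf(s,X_s)\dd s\to\E f$ as $t\to\infty$, $P^0_a$-a.s.
\end{lemma}

Apart from Birkhoff's theorem and textbook facts about Markov chains and weak compactness in $L^1$, we use two published results.

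\smallskip\noindent
\textbf{Two-parameter ergodic theorem} (Dunford \cite{Du}, Zygmund \cite{Zy}). If $0\le f\in L^2(\PP)$ then, for either choice of sign,
\begin{equation}\label{DZ}
\frac1{tk}\int_0^t\sum_{y=0}^{k-1}f(s,\pm y)\dd s\longrightarrow\E f\quad\text{as }\min\{t,k\}\to\infty,\quad\PP\text{-a.s.}
\end{equation}
(Apply the theorem for the maps $\tau_{1,0}$ and $\tau_{0,\pm1}$ to $\int_0^1f(s,0)\dd s$. The limit is invariant under all shifts and is therefore constant.)

\smallskip\noindent
\textbf{Martingale functional CLT} (\cite[Theorem~5.1(a)]{He}, \cite[Theorem~VIII.3.22]{JS}). Let $M$ be a locally square-integrable martingale with $M_0=0$. Let $V_r(t)$ be the compensator of the sum of the squares of its jumps of size greater than $r$ up to time $t$. Suppose that, for all $t,\delta>0$,
\begin{equation}\label{fclt}
n^{-1}\langle M\rangle_{nt}\to\sigma^2t\qquad\text{and}\qquad n^{-1}V_{\delta\sqrt n}(nt)\to0
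\end{equation}
in probability. Then $t\mapsto n^{-1/2}M_{nt}$ converges in law to a centered Brownian motion with variance $\sigma^2t$.

\subsection{Proof of Theorem~\ref{main} from the claims}\label{sec2.3}
Fix a typical environment and put $M_t:=\psi(t,X_t)$. By \eqref{harm} and Dynkin's formula, $M$ becomes a martingale, bounded on bounded time intervals, when stopped at the exit of $X$ from a finite interval. So $M$ is a locally square-integrable martingale.

At a.e.\ time $s$, the walk crosses an adjacent edge $(x,x+1)$ at rate $b(s,x)$, and $M$ then jumps by $\pm\varphi(s,x)$. Hence $\langle M\rangle=V_0$ and, with $\theta_r:=b\varphi^21_{\{\varphi>r\}}$,
\[
V_r(t)=\int_0^t\bigl[\theta_r(s,X_s)+\theta_r(s,X_s-1)\bigr]\dd s.
\]
Lemma~\ref{particle} gives $V_r(t)/t\to2\E\theta_r$ for all integers $r\ge0$. Since $V_r$ is non-increasing in $r$ and $\E\theta_r\to0$ as $r\to\infty$, conditions \eqref{fclt} hold with
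\[
\sigma^2:=2\E(b\varphi^2)\in(0,2].
\]

It remains to compare $X$ with $M$. Given $t_0>0$ and $K\ge\sqrt{t_0}$, let $N:=\lceil K\sqrt n\rceil$. For large $n$ we have $D_N<N/2$, so $X$ cannot visit $\pm N$ by time $nt_0$ without $|M|$ exceeding $N/2$. On the event $\{\sup_{t\le nt_0}|M_t|\le K\sqrt n/2\}$ we thus get
\[
\sup_{t\le nt_0}|X_t-M_t|\le D_N=o(\sqrt n).
\]
By the convergence of the rescaled $M$, the probability of this event tends to one as $n\to\infty$ and then $K\to\infty$. So $X$ and $M$ have the same scaling limit. \qed

\section{Proofs of the claims}\label{sec3}

\subsection{The gradient of the parabolic coordinate}
For bounded measurable $f,h$ on $\Omega$, write $\dot f=h$ if $f(t,0)-f=\int_0^th(s,0)\dd s$ for all $t$. This derivative obeys the product rule. Stationarity gives, for bounded functions,
\begin{equation}\label{parts}
\E\dot f=0\qquad\text{and}\qquad\E(f\,\nabla^-h)=-\E(h\,\nabla f).
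\end{equation}
We begin with the classical resolvent approximation and its energy estimate (cf.\ \cite{KV}). Equation \eqref{massive} below also appears in \cite{Bi,BP}, where it is solved by means of the dual walk.

\begin{lemma}\label{approx}
For each $\eps\in(0,1)$ there is a bounded measurable $\varphi_\eps\ge0$ with $\E\varphi_\eps=1$ such that
\begin{equation}\label{massive}
\dot\varphi_\eps=\eps(\varphi_\eps-1)-\Delta(b\varphi_\eps)
\end{equation}
and
\begin{equation}\label{energy}
\E(b\varphi_\eps^2)\le1,\qquad\E\bigl((b+\eps)\varphi_\eps^2\bigr)\le5.
\end{equation}
\end{lemma}

\begin{proof}
Let $E^{t,x}_a$ denote expectation for the walk started from $x$ at time $t$. Its mean position after an independent exponential time is
\[
u(t,x):=\eps\int_t^\infty\ee^{-\eps(s-t)}E^{t,x}_a(X_s)\dd s.
\]
Shifting the environment shows that $u(t,x)=x+\chi(t,x)$, where $\chi:=u(0,0)$. The drift of the walk lies in $[-1,1]$, so $|E^{t,x}_a(X_s)-x|\le s-t$ and $|\chi|\le1/\eps$.

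Two independent walks started from $x$ and $x+1$ a.s.\ never jump simultaneously, so they cannot change order without meeting. Letting them move together once they meet shows that $\nabla u\ge0$. Thus $\varphi_\eps:=1+\nabla\chi$ is bounded and non-negative, and has mean one.

Kolmogorov's backward equation gives $\partial_tu=\eps(u-x)-L_tu$, that is,
\[
\dot\chi=\eps\chi-\nabla^-(b\varphi_\eps).
\]
Applying $\nabla$ yields \eqref{massive}. Multiplying by $\chi$ instead, and using \eqref{parts}, yields
\[
0=\E(\chi\dot\chi)=\eps\E(\chi^2)+\E\bigl(b\varphi_\eps(\varphi_\eps-1)\bigr).
\]
So $\eps\E(\chi^2)+\E(b\varphi_\eps^2)=\E(b\varphi_\eps)\le1$. Both bounds in \eqref{energy} follow, because $\E(\varphi_\eps^2)=1+\E((\nabla\chi)^2)\le1+4\E(\chi^2)$.
\end{proof}

The next lemma is the only place where we need more of $T$ than its finiteness.

\begin{lemma}\label{UI}
The family $\{\varphi_\eps\colon0<\eps<1\}$ is uniformly integrable.
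\end{lemma}

\begin{proof}
Consider the mean waiting time for a clock that rings at rate $b(s,0)$,
\[
R:=\int_0^\infty\ee^{-\int_0^tb(s,0)\dd s}\dd t.
\]
Cutting $[0,t]$ into $k$ equal parts shows that $\PP(\int_0^tb(s,0)\dd s<k)\le k\,\PP(T>t/k)$. Since $\ee^{-y}\le\sum_{k\ge1}\ee^{1-k}1_{\{y<k\}}$ for $y\ge0$, we get
\[
\E R\le\sum_{k\ge1}k^2\ee^{1-k}\,\E T<\infty.
\]

Put $\beta:=b+\eps$. As $\varphi_\eps\ge0$, we may drop the negative terms in \eqref{massive} to obtain
\begin{equation}\label{oneside}
\dot\varphi_\eps\le2\beta\varphi_\eps.
\end{equation}
Given $A\in\mathcal F$, we test this against
\[
w:=\int_0^\infty\ee^{-\int_0^t\beta(s,0)\dd s}\,1_A(t,0)\dd t,
\]
which obeys $0\le w\le\min\{R,1/\eps\}$ and $\dot w=\beta w-1_A$. The derivatives of $\varphi_\eps w$ and $w^2$ have mean zero, so
\begin{align*}
\E(\varphi_\eps1_A)&=\E(\dot\varphi_\eps w+\beta\varphi_\eps w)\le3\E(\beta\varphi_\eps w),\\
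\E(\beta w^2)&=\E(w1_A)\le\E(R1_A).
\end{align*}
The Cauchy--Schwarz inequality and \eqref{energy} now give
\[
\E(\varphi_\eps1_A)\le3\sqrt{5\,\E(R1_A)}.
\]
The right-hand side does not depend on $\eps$ and tends to zero with $\PP(A)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
By Lemma~\ref{UI} and the Dunford--Pettis theorem, $\varphi_\eps$ converges weakly in $L^1(\PP)$ along a sequence $\eps\downarrow0$. The limit $\varphi$ is non-negative and has mean one. The set $\{f\in L^1\colon\E(bf^2)\le1\}$ is convex, and closed by Fatou's lemma. It is therefore weakly closed and contains $\varphi$.

By \eqref{massive}, the bounded linear operator on $L^1(\PP)$ given by
\[
f\longmapsto f(t,0)-f+\int_0^t\Delta(bf)(s,0)\dd s
\]
sends $\varphi_\eps$ to a function of norm at most $2\eps|t|$. So it sends $\varphi$ to zero, which is \eqref{eqphi}.

Finally, suppose that $\E(b\varphi^2)=0$. Then $J=0$ a.s., and \eqref{eqphi} gives $\varphi(s,0)=\varphi$ a.s.\ for each $s$. Hence $\E(\varphi\,b(s,0))=\E J=0$ for each $s$, and so $\varphi\int_0^\infty b(s,0)\dd s=0$ a.s. As $T<\infty$ a.s., this forces $\varphi=0$, contradicting $\E\varphi=1$.
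\end{proof}

\subsection{Proof of Proposition~\ref{sublin}}
We start at time zero. By Birkhoff's theorem for $\tau_{0,1}$, the ratio $\psi(0,x)/x$ converges a.s., as $x\to\pm\infty$, to a $\tau_{0,1}$-invariant limit $\bar\varphi$ of mean one. By \eqref{eqphi}, $\varphi(t,0)-\varphi$ has the form $\nabla h$ with $h\in L^1(\PP)$, so its spatial averages tend to zero. Thus $\bar\varphi$ is also invariant under time shifts, and ergodicity gives $\bar\varphi=1$. Consequently,
\begin{equation}\label{timezero}
\psi(0,x)=x+o(N)\qquad\text{uniformly in }|x|\le3N.
\end{equation}

Next define $W$ by $W(t,0):=0$ and $\nabla W(t,x):=\int_0^tJ(s,x)\dd s$. Then \eqref{defpsi} reads
\begin{equation}\label{lapW}
\psi(0,x)-\psi(t,x)=\Delta W(t,x).
\end{equation}
We claim that, a.s.,
\begin{equation}\label{Wlin}
W(t,x)=tx\,\E J+o(N^3)\qquad\text{uniformly in }0\le t\le N^2,\ |x|\le3N.
\end{equation}
Indeed, $J\ge0$ and $\E(J^2)\le\E(b\varphi^2)\le1$. So \eqref{DZ} provides, for each $\eta>0$, an integer $K$ such that $|W(t,x)-tx\,\E J|\le\eta t|x|$ whenever $t,|x|\ge K$. Moreover, $|W|$ does not decrease as $t$ grows or as $x$ moves away from zero. At the remaining points of the box we therefore have
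\[
|W(t,x)|\le(\eta+\E J)\max\{t,K\}\max\{|x|,K\}=O(N^2),
\]
and also $t|x|=O(N^2)$. This proves \eqref{Wlin}.

Now fix $\delta\in(0,1)$, let $m:=\lfloor\delta N\rfloor$, and average $\psi$ with triangular weights, which sum to one:
\[
\bar\psi(t,x):=\sum_{|y|<m}\frac{m-|y|}{m^2}\,\psi(t,x+y).
\]
Summing \eqref{lapW} by parts twice gives
\[
\bar\psi(0,x)-\bar\psi(t,x)=\frac{W(t,x+m)-2W(t,x)+W(t,x-m)}{m^2}.
\]
The term $tx\,\E J$ in \eqref{Wlin} cancels in this second difference, which leaves $o(N)$. Together with \eqref{timezero}, this shows that $\bar\psi(t,x)=x+o(N)$ uniformly in $0\le t\le N^2$ and $|x|\le2N$. Since $\psi(t,\cdot)$ is non-decreasing,
\[
\bar\psi(t,x-m)\le\psi(t,x)\le\bar\psi(t,x+m).
\]
Hence $D_N\le\delta N+o(N)$, and $\delta$ was arbitrary. \qed

\subsection{Proof of Lemma~\ref{particle}}
Let $\pi(s,x;t,y)$ be the transition probabilities of $X$. They are doubly stochastic because each $L_t$ is symmetric. So, for bounded $g$,
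\[
\E\sum_x\pi(0,0;t,x)\,g(t,x)=\E\Bigl(g\sum_x\pi(-t,-x;0,0)\Bigr)=\E g.
\]
The Markov process $\omega_t:=\tau_{t,X_t}a$ is thus stationary under $\PP(\mathrm da)P^0_a$. By Birkhoff's theorem, the averages in the lemma converge a.s.\ and in $L^1$ to a limit $Z$ that is invariant under time shifts of the path $\omega$.

Let $h(a)$ be the expectation of $Z$ under $P^0_a$. By the Markov property, $h(\omega_t)$ is the conditional expectation of $Z$ given $(\omega_s)_{s\le t}$, so it tends to $Z$ in $L^1$. By stationarity, the $L^1$-distance between $h(\omega_t)$ and $Z$ does not depend on $t$. Therefore $h(\omega_t)=Z=h(\omega_0)$ a.s., and so $h(t,x)=h$ a.s.\ on $\{\pi(0,0;t,x)>0\}$.

Paths with no jump or one jump give
\[
\pi(0,0;t,0)\ge\ee^{-2t},\qquad\pi(0,0;t,1)\ge\ee^{-2t}\int_0^tb(s,0)\dd s.
\]
By the first bound, $h$ is invariant under time shifts. By the second, $h(0,1)=h(t,1)=h$ a.s.\ on $\{T\le t\}$. Letting $t\to\infty$ shows that $h$ is invariant under all shifts. Ergodicity gives $Z=h=\E f$ a.s. \qed

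\section{Application to dynamical percolation}

\begin{proof}[Proof of Theorem~\ref{perc}]
Assumption~\ref{ass} holds because the edge processes are c\`adl\`ag, stationary and i.i.d. It remains to check that $\E T<\infty$.

As in \cite{BP}, let $\nu$ be the least $n\ge1$ with $T_1^\ON+\dots+T_n^\ON\ge1$, so that $T\le\ell_0+\dots+\ell_\nu$. If $\nu>n$, then $n^{-1}\sum_{i=1}^n(T_i^\ON)^{-q}>n^q$ by convexity. Markov's inequality gives
\[
\widetilde\PP(\nu>n)\le n^{-q}\,\widetilde\E\bigl((T_0^\ON)^{-q}\bigr).
\]
By \eqref{palm}, H\"older's inequality and stationarity,
\[
\widetilde\E(\ell_0)\,\E T\le\sum_{i\ge0}\widetilde\E\bigl(\ell_0\ell_i1_{\{\nu\ge i\}}\bigr)\le\bigl[\widetilde\E(\ell_0^{\,p})\bigr]^{2/p}\sum_{i\ge0}\widetilde\PP(\nu\ge i)^{1-2/p}.
\]
The last sum converges because $q(1-2/p)>1$. Theorem~\ref{main} now applies.
\end{proof}

\end{document}
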